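# Sliding Tokens in Permutation Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is PSPACE-complete to decide whether one independent set of a permutation graph can be transformed into another by sliding tokens along edges. This holds even for permutation graphs of bounded bandwidth. We also show that every instance with $k$ tokens on an arbitrary graph reduces to an instance with $4k+1$ tokens on a permutation graph, and that shortest transformations in permutation graphs can have exponential length.

## 1 Introduction

**Reconfiguration problems.** In a reconfiguration problem we are given two solutions of a combinatorial problem, and ask whether a sequence of small changes leads from one to the other through feasible solutions. Such questions tend to be PSPACE-complete, so a central task is to find out which restrictions on the input make them tractable. We refer to the surveys [9, 15].

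**Token sliding.** We consider independent sets, viewed as sets of tokens on pairwise nonadjacent vertices. A change consists of sliding one token along an edge. The resulting problem, TS-Reachability, was introduced by Hearn and Demaine [14], who proved it PSPACE-complete. It remains so for split graphs [4], bipartite graphs [18] and graphs of bounded bandwidth [19], and it is NP-hard for treewidth four [1]. With the number of tokens as parameter it is W[1]-hard (see [2]), and in fact XL-complete [5].

Bonsma, Kamiński and Wrochna [7] gave a polynomial-time algorithm for claw-free graphs, which was extended to fork-free graphs in [3]. Polynomial-time algorithms are also known for trees [12], interval graphs [6], cographs [17], graphs with few induced $P_4$'s [11], and bipartite permutation graphs [13].

**Permutation graphs.** The *permutation graph* of a permutation has one vertex for each entry and one edge for each inversion. Its independent sets are the increasing subsequences. Equivalently, permutation graphs are the incomparability graphs of partial orders of dimension at most two.

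Fox-Epstein, Hoang, Otachi and Uehara [13] solved the bipartite case in 2015, and cographs form another tractable subclass. In the other direction, Briański, Felsner, Hodor and Micek [10] proved PSPACE-hardness for incomparability graphs of general partial orders. To our knowledge, the case of permutation graphs has remained open, and not even NP-hardness was known.

The usual way to prove hardness for graphs with a linear structure [17, 19] is to take a row of cliques with one token each, and to encode an arbitrary relation in the edges between consecutive cliques. This cannot be done in a permutation graph, where the nonneighbors of any vertex inside a clique are consecutive in the natural order of that clique.

**Our results.** We show that TS-Reachability is PSPACE-complete for permutation graphs of bounded bandwidth (Theorem 9). This strengthens the hardness results for incomparability graphs [10] and for bounded bandwidth [19] simultaneously. It also covers circle graphs and trapezoid graphs.

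We further show that the problem on permutation graphs is XL-complete when parameterized by the number of tokens (Theorem 11). Finally, $2^{\Omega(N)}$ slides may be needed in a permutation graph on $N$ vertices (Proposition 12), whereas $O(kN^2)$ slides suffice for $k$ tokens in an interval graph [10].

The construction resembles the claw-free algorithm [7] in two respects. First, in the *internal resolving sequences* of that paper, each token stays in its own layer but may move many times, because the tokens advance in turn and make room for each other. Second, a blocked cycle of tokens is changed there by running a long sequence until the cycle comes loose, turning it, and then undoing the moves of the other tokens. In a claw-free graph the way back is always open, so cycles can be treated one at a time.

We build layers in which the way back is open only if the change is consistent with the neighboring layers. The return trip then checks a constraint. It checks one pair of values at a time, at positions determined by the Chinese remainder theorem, and this allows an arbitrary relation to fit into two dimensions.

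Complete proofs of the starred statements are given in the appendix.

## 2 Preliminaries

A *slide* replaces one vertex of an independent set by an adjacent vertex, such that the result is independent. We write $I\leftrightarrow J$ if a sequence of slides leads from $I$ to $J$. This relation is symmetric, and *TS-Reachability* is the problem of deciding it. The *bandwidth* of a graph is the least $b$ such that its vertices can be listed with adjacent vertices at most $b$ places apart.

Let $V$ be a finite set of points in the plane, no two of which share a coordinate. We write $p\prec q$, and say that $p$ is *below* $q$ and $q$ is *above* $p$, if both coordinates of $p$ are smaller than those of $q$. The graph on $V$ in which incomparable points are adjacent is a permutation graph. Its independent sets are the chains of $\prec$.

**Proposition 1.** *A slide does not change the order of the tokens in the chain.*

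*Proof:* Suppose a token slides from $z$ to $z'$. Any other token is comparable with both points. If it were above one and below the other, then $z$ and $z'$ would be comparable. □

Our reductions go through *Word Reachability*. An instance consists of an alphabet $\Sigma$, an integer $n\ge2$, relations $R_1,\dots,R_{n-1}\subseteq\Sigma^2$, and two valid words $w,w'\in\Sigma^n$. A word $w_1\dots w_n$ is *valid* if $(w_j,w_{j+1})\in R_j$ for all $j<n$. The question is whether $w'$ can be reached from $w$ by changing one letter at a time, such that all words on the way are valid.

**Theorem 2 (Wrochna [19]).** *There exist a fixed alphabet $\Sigma$ and a fixed relation $R\subseteq\Sigma^2$ such that Word Reachability is PSPACE-complete for instances with $R_1=\dots=R_{n-1}=R$.*

## 3 The Construction

In this section we construct a permutation graph $G$ from an instance of Word Reachability. Informally, the points lie on $n+1$ long descending lines, called levels. Between two consecutive levels we place one zigzag path for each letter. A token represents a letter by the path on which it travels.

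Let $\Sigma=\{1,\dots,m-1\}$, where $m\ge2$. Define $m_j=m$ for odd $j$, and $m_j=m+1$ for even $j$. Let
$$M=m(m+1),\qquad W=3M,\qquad Y_i=\sum_{j=1}^{i}(m_j-1),\qquad \varepsilon=\frac1{(m+1)(3n+1)}.$$
An integer $s$ is *regular* if $0\le s<W$. The negative integers form the *left margin*, and the integers $s\ge W$ form the *right margin*. The following increasing function compresses the margins:
$$\varphi(s)=\begin{cases}s/(m+1)&\text{if } s<0,\\ s&\text{if } 0\le s<W,\\ W-1+(s-W+1)/(m+1)&\text{if } s\ge W.\end{cases}$$
The point with *level* $i$, *index* $s$ and *rank* $\rho$ is
$$\bigl(i+\varphi(s)+\varepsilon\rho,\ \ Y_i-s+\varepsilon\rho\bigr).$$
The rank serves only to break ties. All indices that we use satisfy $-m\le s\le W+m-1$, so $-1<\varphi(s)<W$.

For every $j\in\{1,\dots,n\}$, the *layer* $L_j$ consists of the following points:

- the *low points* $\ell_j(s)$ for $1-m_j\le s\le W-1$, with level $j-1$, index $s$ and rank $3j-1$;
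- the *high points* $h_j(t)$ for $0\le t\le W+m_j-2$, with level $j$, index $t$ and rank $3j-2$.

Next, for every level $i\in\{0,\dots,n\}$ and every index $s$ that occurs on that level, we add a *middle point* $g_i(s)$ with level $i$, index $s$ and rank $3i$. There is one exception, which encodes the relations. We **omit** $g_i(s)$ if $1\le i\le n-1$, the index $s$ is regular, and
$$\bigl((s+1)\bmod m_i,\ \ s\bmod m_{i+1}\bigr)\notin R_i.$$

Finally, we modify every even level. Its middle points in the left margin, if there are any, are replaced by a single point, their coordinatewise minimum. We assign index $-1$ to this point. Its middle points in the right margin, if there are any, are replaced by their coordinatewise maximum, to which we assign index $W$. The new points are called *hubs*. They count as middle points, with the same level and rank as the points they replace.

No two of the resulting points share a coordinate. Let $G$ be their permutation graph. It has $O(nm^2)$ vertices.

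We partition each level into *cells*. A margin that contains a hub forms a single cell, called a *hub cell*. Every other cell consists of the points with one given index. The cells of a level are ordered by index. For $1\le i<n$ and regular $s$, the cell with level $i$ and index $s$ is
$$h_i(s)\prec g_i(s)\prec\ell_{i+1}(s),$$
possibly without its middle point. Every other cell has a middle point.

We say that $\ell_j(s)$ and $h_j(t)$ are *linked* if $t=s-1$ or $t=s+m_j-1$. No other pairs of points are linked. The next proposition collects the properties of the order that are needed to analyze slides.

**Proposition 3 (\*).** *Let $p$ and $q$ be distinct points with indices $s$ and $t$, respectively.*

*(a) If $p\prec q$, then the level of $p$ is at most the level of $q$.*

*(b) If $p$ and $q$ have the same level, then $p\prec q$ if and only if they lie in the same cell and $p$ has the smaller rank.*

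*(c) If $p$ has level $j-1$ and $q$ has level $j$, then $p\prec q$ if and only if they are not linked and*
$$\varphi(s)\le\varphi(t)+1\qquad\text{and}\qquad t\le s+m_j-1.\tag{1}$$

*(d) If $p\prec q$ and their levels differ by at most one, then $|s-t|\le m$.*

*Proof sketch:* The inequalities in (1) compare the two coordinates with the ranks ignored. Ties are broken in favor of $p\prec q$, except when $p$ is a low point and $q$ is a high point. Such a pair has a tie exactly when it is linked. □

In particular, linked points are adjacent in $G$. The links partition $L_j$ into $m_j$ paths, which we call *tracks*. For $c\in\{0,\dots,m_j-1\}$, track $c$ consists of the points $\ell_j(s)$ with $s\equiv c$ and the points $h_j(t)$ with $t+1\equiv c\pmod{m_j}$. For $c\in\Sigma$, it is the path
$$\ell_j(c-m_j),\ h_j(c-1),\ \ell_j(c),\ h_j(c+m_j-1),\ \ell_j(c+m_j),\ \dots,\ h_j(W-1+c).$$
This path starts in the left margin and ends in the right margin, and all its other indices are regular. Along every track the index increases strictly, by at most $m$ per link.

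Each layer meets exactly one hub cell, which we call its *home*. For odd $j$, the home of $L_j$ is the left margin of level $j-1$. For even $j$, it is the right margin of level $j$.

## 4 Confining Tokens to Layers

We now show that tokens can be forced to follow the tracks. A chain is called *standard* if it has the form
$$p_0\prec r_1\prec p_1\prec r_2\prec\dots\prec r_n\prec p_n,$$
where $p_i$ has level $i$ and $r_j\in L_j$ for all $i$ and $j$. The token on $p_i$ is *guard $i$*, and the token on $r_j$ is *runner $j$*. A guard may occupy any point of its level, including a low or high point.

**Lemma 4.** *Any slide turns a standard chain into a standard chain. If runner $j$ slides, then it moves either along a link or within the home of $L_j$.*

*Proof:* By Proposition 1, the moving token stays between its neighbors in the chain.

Suppose that guard $i$ moves to $z'$. If $i\ge1$, then $r_i\prec z'$, so $z'$ has level at least $i-1$ by Proposition 3(a). If its level is $i-1$, then $r_i$ is a low point on the same level. This contradicts Proposition 3(b), since low points have the largest rank on their level. Similarly, $z'$ cannot have level greater than $i$, since high points have the smallest rank on their level. So the guard stays on level $i$.

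Now suppose that runner $j$ moves from $z$ to $z'$. Both points lie between $p_{j-1}$ and $p_j$. By Proposition 3(a) and (b), each of them lies in the cell of $p_{j-1}$ or in the cell of $p_j$.

If they lie in the same cell, then they have equal rank, because they are incomparable. Hence $z'\in L_j$. Only hub cells contain two points of equal rank, so this cell is the home of $L_j$.

Otherwise, write $\{z,z'\}=\{p,q\}$, where $p$ has level $j-1$ and index $s$, and $q$ has level $j$ and index $t$. One of the two levels is odd, and therefore has no hub cell. If $j$ is odd, then $p_j$ has index $t$, and $p\prec p_j$ implies (1). If $j-1$ is odd, then $p_{j-1}$ has index $s$, and $p_{j-1}\prec q$ implies (1). Since $p$ and $q$ are incomparable, Proposition 3(c) shows that they are linked. In particular, $z'\in L_j$. □

The next lemma shows how a guard tests the relation between its two runners.

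**Lemma 5.** *Consider a standard chain in which runner $j$ is on track $c$ and runner $j+1$ is on track $d$. Suppose that guard $j$ has a regular index $t$ with*
$$t+1\equiv c\pmod{m_j}\qquad\text{and}\qquad t\equiv d\pmod{m_{j+1}}.$$
*Then $(c,d)\in R_j$.*

*Proof:* Suppose that $p_j=h_j(t)$. No point of level $j$ is below this point, so $r_j=\ell_j(s)$ for some $s$. As $s\le W-1$, we have $s\le\varphi(s)$, and (1) gives $t+1-m_j\le s\le t+1$. Since $s\equiv t+1\pmod{m_j}$, the points $r_j$ and $p_j$ are linked, a contradiction.

Suppose that $p_j=\ell_{j+1}(t)$. Then $r_{j+1}=h_{j+1}(t')$ for some $t'$. As $t'\ge0$, we have $\varphi(t')\le t'$, and (1) gives $t-1\le t'\le t+m_{j+1}-1$. Since $t'\equiv t-1\pmod{m_{j+1}}$, the points $p_j$ and $r_{j+1}$ are linked, again a contradiction.

Hence $p_j=g_j(t)$. This point was not omitted, so $(c,d)\in R_j$. □

## 5 Changing Letters

It remains to relate slides to changes of letters. With a word $w\in\Sigma^n$ we associate two sets of points, in which the runners are at the two ends of their tracks.

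- In $\mathrm{Left}(w)$, runner $j$ is on $\ell_j(w_j-m_j)$ and guard $j-1$ is on the middle point of the same cell, for all $j$. Guard $n$ is on $g_n(0)$.
- In $\mathrm{Right}(w)$, runner $j$ is on $h_j(W-1+w_j)$ and guard $j$ is on the middle point of the same cell, for all $j$. Guard $0$ is on $g_0(W-1)$.

Both sets are standard chains by Proposition 3(b) and (c). Indeed, in $\mathrm{Left}(w)$, consecutive tokens on levels $j-1$ and $j$ have indices $s,t$ with $1-m_j\le s<0$ and $t\le0$. In $\mathrm{Right}(w)$, they have indices $s\ge W-1$ and $W\le t\le W+m_j-2$. In both cases (1) holds, and one of the two points is a middle point, so they are not linked.

We first show that a valid word can be carried from one side to the other. As in the internal resolving sequences of [7], the layers advance in turn.

**Lemma 6.** *If $w$ is valid, then $\mathrm{Left}(w)\leftrightarrow\mathrm{Right}(w)$.*

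*Proof:* Let $T_j$ be track $w_j$ of $L_j$, directed by increasing index. A *stop* is a cell that meets one of the tracks $T_j$, or that contains $g_n(0)$ or $g_0(W-1)$.

In each stop we choose one point, its *post*. If the stop has a middle point, we choose that point. Otherwise the stop has the form $\{h_i(t),\ell_{i+1}(t)\}$. If both points were on the chosen tracks, then $(w_i,w_{i+1})\in R_i$ would imply that $g_i(t)$ is present. So exactly one of them is on a chosen track, and we choose the other one.

No post lies on a track $T_j$, so no post is linked to a point of such a track. We claim the following, where ranges of cells include their ends.

(i) A low point of $T_j$ is above the post of its own cell. A high point of $T_j$ is below the post of its own cell.

(ii) A low point of $T_j$ is below every post on level $j$ from the cell of its predecessor to the cell of its successor. If it has no predecessor, the range has no lower limit.

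(iii) A high point of $T_j$ is above every post on level $j-1$ from the cell of its predecessor to the cell of its successor. If it has no successor, the range has no upper limit.

Statement (i) follows from Proposition 3(b). For (ii), consider the point $\ell_j(s)$. The index $t$ of a post in the range satisfies $t\le s+m_j-1$. This includes a hub in the right margin, since it has the smallest index in its cell. Moreover, $t\ge s-1$ or $s<0$.

For (iii), consider the point $h_j(t)$. The index $s$ of a post in the range satisfies $s\ge t-m_j+1$. This includes a hub in the left margin, since it has the largest index in its cell. Moreover, $s\le t+1$ or $t\ge W$. In all these cases (1) holds, because $\varphi(t+1)\le\varphi(t)+1$ and $-1<\varphi<W$. This proves (ii) and (iii).

Call the links of $T_j$ the *steps* of runner $j$. A step *needs* the two cells that contain its ends, one on level $j-1$ and one on level $j$. On each of these levels, the cells needed by successive steps of runner $j$ form a nondecreasing sequence.

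We list the steps of all runners such that each runner's steps appear in their own order, and the cells needed on each level form a nondecreasing sequence. Such a list exists by induction. Once the steps of runners $1,\dots,j$ are listed, insert those of runner $j+1$ by merging them with the steps of runner $j$, according to the cell needed on level $j$.

Starting from $\mathrm{Left}(w)$, we carry out the steps in this order. Before a step of runner $j$, we slide guards $j-1$ and $j$ to the posts of the two needed cells, unless they are already there. By (i)–(iii), both ends of the step then lie between these guards, so the step is a slide.

We need to verify the moves of the guards. Every guard starts on the post of the first stop of its level. Suppose that guard $i$ has to move from a stop $A$ to a later stop $B$. On level $i$, all completed steps needed cells up to $A$, and all remaining steps need cells from $B$ on.

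If $i\ge1$, consider runner $i$. Its last step needs the last stop of level $i$, so this runner has not finished. It is not on a high point, since its previous step and its next step would then need the same cell of level $i$. So it is on a low point. By (ii), it is below the posts of both $A$ and $B$.

If $i<n$, consider runner $i+1$. Its first step needs the first stop of level $i$, so this runner has started. It is not on a low point, since its previous step and its next step would then need the same cell of level $i$. So it is on a high point. By (iii), it is above the posts of both $A$ and $B$.

The two posts are adjacent by Proposition 3(b), so the move of guard $i$ is a slide. After the last step, all tokens other than guard $0$ are placed as in $\mathrm{Right}(w)$. At most one further slide brings guard $0$ to $g_0(W-1)$. □

A letter can now be changed by moving the tokens to the appropriate side, making one slide, and moving them back.

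**Corollary 7.** *If $w'$ can be reached from $w$, then $\mathrm{Left}(w)\leftrightarrow\mathrm{Left}(w')$.*

*Proof:* It suffices to consider valid words that differ in a single position $j$. If $j$ is odd, then guard $j-1$ is on the same hub in $\mathrm{Left}(w)$ and $\mathrm{Left}(w')$. These chains therefore differ only in runner $j$, whose two positions are adjacent by Proposition 3(b).

If $j$ is even, then for the same reason one slide leads from $\mathrm{Right}(w)$ to $\mathrm{Right}(w')$. The statement follows by applying Lemma 6 to $w$ and to $w'$. □

For the converse, note that the tracks of the runners need not spell a valid word at all times. We show that a runner on a forbidden track cannot get far from its home.

**Lemma 8.** *Let $w$ and $w'$ be valid. If $\mathrm{Left}(w')$ can be obtained from $\mathrm{Left}(w)$ by $T$ slides, then $w'$ can be reached from $w$ by at most $T+n$ changes.*

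*Proof:* By Lemma 4, all chains in the sequence are standard. Call an odd runner *committed* if its index is at least $M$, and call an even runner *committed* if its index is less than $2M$. A committed runner is outside its home, so it cannot change its track.

For every time $\tau\in\{0,\dots,T\}$ we define a word $w^\tau$. Its $j$th letter is the track of runner $j$ at the last time up to $\tau$ at which this runner was committed. If there is no such time, the letter is $w_j$. Then $w^0=w$, and consecutive words differ in at most one position. We prove by induction that every $w^\tau$ is valid.

Suppose that the $j$th letter changes to $c$ at time $\tau$. Then runner $j$ has changed its track since it was last committed, or since time $0$ if it has never been committed. By Lemma 4, it did so in its home. Let $\sigma<\tau$ be the last time at which it was there. During the time interval $[\sigma,\tau]$ it moves only along links of track $c$, and it is committed only at time $\tau$.

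By Proposition 3(d), the indices of consecutive runners always differ by at most $2m$. Note also that $3m\le M$.

**Case 1:** $j$ is odd.
Throughout the interval, runner $j$ has index less than $M+m$. Its neighboring runners have index less than $M+3m\le2M$, so they are committed. Runner $j$ travels from a negative index to an index of at least $M$. Hence it visits every point of its track with index in $S=\{0,\dots,M-1\}$.

**Case 2:** $j$ is even.
Throughout the interval, runner $j$ has index at least $2M-m$. Its neighboring runners have index at least $2M-3m\ge M$, so they are committed. Runner $j$ travels from an index of at least $3M$ to an index less than $2M$. Hence it visits every point of its track with index in $S=\{2M,\dots,3M-1\}$.

In both cases the neighboring runners stay on fixed tracks, which are their letters in $w^\tau$. Suppose that $j<n$, and let $d=w^\tau_{j+1}$. The moduli $m_j$ and $m_{j+1}$ are coprime and have product $M$. So there is an index $t\in S$ with
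$$t+1\equiv c\pmod{m_j}\qquad\text{and}\qquad t\equiv d\pmod{m_{j+1}}.$$
At some time in the interval, runner $j$ is on $h_j(t)$. Guard $j$ is then in the same cell, and Lemma 5 gives $(c,d)\in R_j$.

Similarly, suppose that $j>1$, and let $b=w^\tau_{j-1}$. Choose $s\in S$ with $s+1\equiv b\pmod{m_{j-1}}$ and $s\equiv c\pmod{m_j}$. When runner $j$ is on $\ell_j(s)$, guard $j-1$ is in the same cell, and Lemma 5 gives $(b,c)\in R_{j-1}$. Since $n\ge2$, at least one of these two arguments applies, so in particular $c\in\Sigma$. Thus $w^\tau$ is valid.

At time $T$ all even runners are committed, so $w^T$ and $w'$ agree in all even positions. Both words are valid, and each relation involves only one odd position. The odd letters of $w^T$ can therefore be changed to those of $w'$ one by one. □

## 6 Summary of the Reduction

We now combine the previous lemmas to obtain our main results.

**Theorem 9.** *There is a constant $b$ such that TS-Reachability is PSPACE-complete for permutation graphs of bandwidth at most $b$.*

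*Proof:* A sequence of slides can be guessed one slide at a time, so the problem is in NPSPACE, which equals PSPACE.

For hardness, apply the construction to the instances of Theorem 2. This takes polynomial time. By Corollary 7 and Lemma 8, $\mathrm{Left}(w)\leftrightarrow\mathrm{Left}(w')$ holds if and only if $w'$ can be reached from $w$.

It remains to bound the bandwidth. Let $D=W+2m+1$, which is a constant because the alphabet is fixed. Every point $(x,y)$ of level $i$ satisfies
$$i-1<x<i+W\qquad\text{and}\qquad Y_i-W-m<y<Y_i+m+1.$$
Since $Y_{i'}-Y_i\ge i'-i$ for $i'\ge i$, all of level $i$ is below all of level $i'$ whenever $i'-i\ge D$. Each level has at most $3D$ points. Listing the points level by level shows that the bandwidth is at most $3D^2$. □

The construction uses $2n+1$ tokens, whatever the size of the alphabet. We can exploit this by using vertices of an arbitrary graph as letters.

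**Lemma 10 (\*).** *An instance of TS-Reachability with $k\ge1$ tokens on an arbitrary graph can be transformed in logarithmic space into an equivalent instance of Word Reachability with $n=2k$.*

*Proof sketch:* Each token is stored in two consecutive letters. Every letter also stores a vertex of a subdivided star, which has one leg for each choice of a token and an edge. A token may slide only when all letters have entered the corresponding leg, and each of the other tokens enters it only if it does not block that slide. □

The class XL consists of the parameterized problems that can be solved in space $f(k)\log N$, where $N$ is the input size. Bodlaender, Groenland and Swennenhuis [5] proved that TS-Reachability in general graphs, parameterized by the number of tokens, is XL-complete.

**Theorem 11.** *TS-Reachability with $k$ tokens on an arbitrary graph reduces in logarithmic space to TS-Reachability with $4k+1$ tokens on a permutation graph. Hence, parameterized by the number of tokens, the problem is XL-complete and W[1]-hard for permutation graphs.*

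*Proof:* Apply Lemma 10, followed by the construction of Section 3. The latter needs only logarithmic space, since its coordinates become polynomially bounded integers when divided by $\varepsilon$. The resulting instance is equivalent by Corollary 7 and Lemma 8, and it has $2n+1=4k+1$ tokens. The second statement now follows from the corresponding results for general graphs [5, 2]. □

## 7 Discussion

Every permutation graph is a circle graph and a trapezoid graph, so Theorems 9 and 11 hold for these classes as well. Together with the algorithm for interval graphs [6], Theorem 9 also gives a classification by interval dimension. For incomparability graphs of orders of interval dimension at most $d$, TS-Reachability is in P if $d=1$, and PSPACE-complete if $d\ge2$.

Since Lemma 8 bounds the number of changes in terms of the number of slides, we also obtain an unconditional lower bound.

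**Proposition 12 (\*).** *For infinitely many $N$, there is a permutation graph on $N$ vertices, of bounded bandwidth, with independent sets $I\leftrightarrow J$ such that every transformation from $I$ to $J$ uses $2^{\Omega(N)}$ slides.*

The graphs in Theorem 9 have bounded clique number, but we have made no attempt to keep the bound small. For clique number two the problem is in P [13]. We do not know its complexity for permutation graphs of clique number three.

## A Details for Section 3

**Proof of Proposition 3:** The *coarse* coordinates of a point are its coordinates without the term $\varepsilon\rho$. They are multiples of $1/(m+1)$, while $0\le\varepsilon\rho<1/(m+1)$. So coordinates are compared first by their coarse values and then by rank. Points of equal rank have the same level, and their coarse coordinates are different. This confirms that no two points share a coordinate.

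A hub has the second coordinate of the replaced middle point with its own index. Its first coordinate is that of a replaced middle point in the same margin.

(a) Partition the indices into *zones*, ordered naturally: the left margin, each single regular index, and the right margin. Every point takes both of its coordinates from indices in one zone. Suppose that $p\prec q$ and that $p$ has the greater level.

Comparing first coordinates, the value of $\varphi$ used for $q$ exceeds the one used for $p$ by at least $1$. Within a zone $\varphi$ varies by less than $1$, so the zone of $q$ comes strictly after that of $p$. Comparing second coordinates gives $t<s$, since $Y_i$ increases with $i$. This is a contradiction.

(b) Along a level, the coarse first coordinate increases with the index and the coarse second coordinate decreases. So points in different cells are incomparable. Within a cell that is not a hub cell, the coarse coordinates agree and the rank decides.

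A hub cell in the left margin consists of pairwise incomparable low points of equal rank, together with a hub that has smaller rank and is below all of them. A hub cell in the right margin consists of pairwise incomparable high points of equal rank, together with a hub that has larger rank and is above all of them.

(c) First suppose that neither point is a hub. The inequalities (1) say that both coarse coordinates of $p$ are at most those of $q$. The ranks on level $j-1$ are among $3j-5$, $3j-3$ and $3j-1$, and those on level $j$ are among $3j-2$, $3j$ and $3j+2$. So $p$ has the smaller rank unless $p=\ell_j(s)$ and $q=h_j(t)$. Apart from this case, $p\prec q$ is therefore equivalent to (1).

In the remaining case, $p\prec q$ holds if and only if both inequalities in (1) are strict. Equality in the second one means that $t=s+m_j-1$. Since $s\le W-1$ and $t\ge0$, equality in the first one holds exactly when $t=s-1$. These are the two ways of being linked.

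Now consider a hub on level $i$. Its coarse first coordinate lies in the open interval $(i-1,i)$ or $(i+W-1,i+W)$. The replaced middle point with the same index has its coarse first coordinate in the same interval. No point of level $i-1$ or $i+1$ has its coarse first coordinate in either interval. So the hub compares with the points of these two levels exactly as the replaced point did.

(d) On a single level this follows from (b). For consecutive levels, (1) gives $t-s\le m_j-1\le m$. To bound $s-t$ we use $\varphi(s)\le\varphi(t)+1$. If $t<0$, then $s\le0$, so $s-t\le m$. If $s\ge W$, then $t\ge W-1$, so $s-t\le m$. Otherwise $s\le\varphi(s)\le\varphi(t)+1\le t+1$. □

## B The Proof of Lemma 10

Word Reachability amounts to reconfiguring shortest paths in a layered graph, which is known to be W[1]-hard when parameterized by the length of the paths [8]. We give a direct reduction, which keeps the length linear in $k$. Protecting information by storing it in two neighboring letters is a device from [19].

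Let $I$ and $J$ be independent sets of size $k$ in a graph $F$. Let $Q$ be a tree consisting of a center and a number of *legs*. Each leg is a path on $2k+1$ vertices. One of its ends is adjacent to the center, and the other end is its *tip*. There is one leg $(i,e)$ for every $i\in\{1,\dots,k\}$ and $e\in E(F)$, and one *final* leg.

The letters are the pairs $(v,c)\in V(F)\times V(Q)$. We call $c$ the *phase* of the letter. Words have length $2k$, and positions $2i-1$ and $2i$ form *block $i$*. A word is valid if it satisfies the following conditions, which can be expressed by relations between consecutive positions.

1. The phases of consecutive letters are equal or adjacent in $Q$.
2. Let $(v,c)$ be a letter in block $i$. If $c$ is on a leg $(i',e)$ with $i'\ne i$, then $v$ is neither equal nor adjacent to an end of $e$. If $c$ is on the final leg, then $v\in J$.
3. If block $i$ reads $(v,c)(v',c')$ with $v\ne v'$, then either $c$ is the tip of the final leg, or $vv'\in E(F)$ and $c$ is the tip of the leg $(i,vv')$.

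In the word $w$, the blocks list the vertices of $I$, each vertex twice, and all phases are at the center. In $w'$, the blocks list the vertices of $J$ in the same way, and all phases are at the tip of the final leg. Both words are valid, and the instance can be written down in logarithmic space.

Suppose that $I\leftrightarrow J$. To simulate a slide of the token in block $i$ along an edge $e$, move all phases to the tip of the leg $(i,e)$. We do this in rounds, in each of which every phase advances by one edge. Condition 2 holds because the slide is not blocked. Then change the vertex in both letters of block $i$, and move all phases back to the center.

After the last slide, the blocks list $J$ in some order. Move all phases to the tip of the final leg. There the vertices can be changed freely within $J$, so we reach $w'$.

Conversely, suppose that $w'$ can be reached from $w$. By Condition 1, if some phase of a valid word is the tip of a leg or adjacent to that tip, then all phases lie on that leg. Cut the sequence of words at the first word in which all phases lie on the final leg.

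No word in the remaining sequence has a phase at the tip of the final leg. Indeed, such a word has two consecutive phases that are equal or adjacent to this tip. One of them already occurs in the preceding word, so the sequence would have been cut earlier.

We follow the $k$ vertices in the odd positions. Suppose that a change replaces the vertex $u$ in position $2i-1$ by $u'\ne u$, and let $v$ be the vertex in position $2i$. If $u\ne v$, then before the change all phases lie on the leg $(i,uv)$. If $u'\ne v$, then after the change all phases lie on the leg $(i,u'v)$. The phase in position $2i$ does not change, so exactly one of $u$ and $u'$ equals $v$.

It follows that $uu'$ is an edge of $F$, and that the phases of all other blocks lie on the leg $(i,uu')$. By Condition 2, their vertices are neither equal nor adjacent to $u'$. So the vertices in the odd positions change by slides, starting from $I$. In the last word they form an independent set of size $k$ contained in $J$, and hence $I\leftrightarrow J$. □

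## C An Example That Requires Exponentially Many Slides

**Proof of Proposition 12:** We use a doubling construction in the style of [16]. Let $\Sigma=\{1,\dots,6\}$, and consider words $x_1y_1\dots x_ry_r$ subject to the following conditions:

- for all $i$, we have $y_i\le5$ and $x_i\in\{y_i,y_i+1\}$;
- for $i<r$, if $y_i\in\{1,5\}$ then $x_{i+1}=1$, and if $y_i=3$ then $x_{i+1}=6$.

Let $w$ consist of ones only, and let $w'$ be obtained from $w$ by replacing its first two letters by $6$ and $5$.

We show by induction on $r$ that $w'$ can be reached from $w$. Increase $x_1$ and $y_1$ alternately. When $y_1=2$, the rest of the word is not constrained by the first two letters, and we transform it to its own target, in which $x_2=6$. When $y_1=4$, we undo that transformation.

On the other hand, a single change alters $y_i$ by at most one. Whenever $x_i$ travels between $1$ and $6$, the letter $y_i$ travels between $1$ and $5$, and so passes through $3$. For $i<r$, this forces $x_{i+1}$ to travel from $1$ to $6$ and back. Hence $x_r$ makes at least $2^{r-1}$ such trips.

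Apply the construction of Section 3 with $m=7$ and $n=2r$. The resulting permutation graph has $N=\Theta(r)$ vertices, and its bandwidth is bounded as in the proof of Theorem 9. By Corollary 7, $\mathrm{Left}(w)\leftrightarrow\mathrm{Left}(w')$. By Lemma 8, at least $2^{r-1}-2r$ slides are needed. □
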